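\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem*{theorem*}{Theorem}
\newtheorem*{corollary*}{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb A}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\bfG}{\mathbf G}
\newcommand{\bfN}{\mathbf N}
\newcommand{\bfU}{\mathbf U}
\newcommand{\g}{\mathfrak g}
\newcommand{\fe}{\mathfrak e}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fz}{\mathfrak z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\sfR}{\mathsf R}
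\newcommand{\WF}{\mathrm{WF}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\bls}{\backslash}
\newcommand{\eps}{\varepsilon}

\title{On equality of wavefront sets of local components of automorphic representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the nilpotent orbits whose occurrence in the wavefront set of a local component of an automorphic representation is independent of the place. For a reductive group over any number field, we prove that every orbit attached to a set of orthogonal long rational roots has this property, and that its occurrence is detected by global Fourier coefficients. This contains the theorem of Bardestani and Salmasian on equality of ranks, now over all number fields and without weak approximation. For each split simple group we give an explicit list of orbits with this property, and we prove that over $\Q$ the list is complete. It follows that all local components have the same wavefront set in type $A$, and that the same holds for small representations of the exceptional groups.
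\end{abstract}

\maketitle

\section{Introduction}

If one local component of an automorphic representation is very small, then so are the others. Howe \cite{HoweLow} made this precise for symplectic groups by proving that all local components have the same rank. Li \cite{Li} treated other classical groups, and Kobayashi and Savin \cite{KS} treated groups attached to Jordan algebras. Bardestani and Salmasian \cite{BS} proved the analogous statement for the rank of \cite{Sal}, which is defined by a tower of Heisenberg groups and applies to exceptional groups too. Their theorem concerns unitary representations of groups over $\Q$ that satisfy weak approximation. They expected it to hold over number fields, and asked what can be said about wavefront sets in exceptional groups.

The wavefront set is a much finer invariant than rank, and in general it does depend on the place. For instance, a holomorphic Siegel cusp form can be generic at a finite place. In this article we determine, for split groups, exactly which part of the wavefront set is independent of the place.

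Let $F$ be a number field with ring of adeles $\A$, and let $\bfG$ be a connected reductive $F$-group with Lie algebra $\g$. Let $G_\A$ be a finite topological central extension of $\bfG(\A)$ with a fixed splitting over $\bfG(F)$. By an \emph{automorphic representation} we mean an irreducible subrepresentation $\pi$ of the space of automorphic forms on $\bfG(F)\bls G_\A$, or of $L^2(\bfG(F)\bls G_\A)$. Its local components $\pi_\nu$ are understood as in \cite{BS}. We write $\WF(\pi_\nu)$ for the geometric wavefront set of $\pi_\nu$, which at an archimedean place is the associated variety of the annihilator. We write $\WF(\pi)$ for the closure of the union of the orbits that support a nonzero Fourier coefficient of $\pi$. These are closed unions of geometric nilpotent orbits, and $\WF(\pi)\subseteq\WF(\pi_\nu)$; see Section \ref{sec-four}.

Call a nilpotent orbit $\cO$ \emph{transferable} if
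\[
\cO\subseteq\WF(\pi_\nu)\iff\cO\subseteq\WF(\pi)
\]
for every extension $G_\A$, every automorphic representation $\pi$ and every place $\nu$.

When the derived group of $\bfG$ is split and almost simple, define an orbit $\cO_\bfG$ by the following table. We use partitions and Bala--Carter labels as in \cite{CM}, and $m\geq2$.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{c|c||c|c}
type & $\cO_\bfG$ & type & $\cO_\bfG$\\ \hline
$A_n$ & $(n+1)$ & $G_2$ & $G_2(a_1)$\\
$B_n$ & $(3^a,1^{2n+1-3a})$, $a=\lceil n/2\rceil$ & $F_4$ & $A_2$\\
$C_n$ & $(2^n)$ & $E_6$ & $D_4(a_1)$\\
$D_{2m}$ & $(3^m,1^m)$ & $E_7$ & $A_2+3A_1$\\
$D_{2m+1}$ & $(5,3^{m-1},1^m)$ & $E_8$ & $2A_2$
\end{tabular}
\end{center}
Let $\cT_\bfG$ be the set of orbits in the closure of $\cO_\bfG$, except that in type $D_{2m+1}$ we remove the partitions that have both a part $\geq4$ and more than $2m$ parts. Our main result is the following (it is proved as Theorem \ref{thm-main}).

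\begin{theorem*}
\begin{enumerate}
\item[(i)] Let $\gamma_1,\dots,\gamma_k$ be mutually orthogonal long roots of a maximal $F$-torus of $\bfG$, each defined over $F$. Then the orbit of a sum of root vectors $X_{-\gamma_1}+\dots+X_{-\gamma_k}$ is transferable.
\item[(ii)] If the derived group of $\bfG$ is split and almost simple, then every orbit in $\cT_\bfG$ is transferable.
\item[(iii)] Let $F=\Q$ and let $\bfG$ be split and almost simple, with $\bfG=\mathrm{SO}_{4m+2}$ in type $D_{2m+1}$. If $\cO\notin\cT_\bfG$, then there is an automorphic representation of $\bfG(\A)$ whose wavefront set contains $\cO$ at one place and not at another.
\end{enumerate}
\end{theorem*}

\begin{corollary*}
Let the derived group of $\bfG$ be split and almost simple, and let $\pi$ be an automorphic representation of $G_\A$. In type $A_n$ we have $\WF(\pi_\nu)=\WF(\pi)$ for every $\nu$. In types $G_2$, $F_4$, $E_6$, $E_7$, $E_8$ the same holds provided that, at one place, the wavefront set does not contain
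\[
G_2(a_1),\quad A_1+\widetilde A_1,\quad D_4(a_1),\quad A_2+2A_1,\quad A_2+2A_1,
\]
respectively.
\end{corollary*}

Let us compare this with earlier work. The theorem of \cite{BS} follows by applying (i) to the roots of the centers in the Heisenberg tower (Corollary \ref{cor-rank}). For split $E_8$ this accounts for four of the nine nonzero orbits in $\cT_\bfG$, and for $E_6$ for three of eleven. The theorems of \cite{HoweLow,Li,KS} correspond to the first step of our induction (Example \ref{ex-first}). For the discrete spectrum of the linear group $\mathrm{GL}_n$, the corollary follows from its classification; see \cite{JL} for the global wavefront set. Our proof uses no classification. It therefore applies to covering groups as well, where in type $A$ it turns a computation at one place, such as those of \cite{KOW}, into a global one.

We now describe the proof. We deform Whittaker pairs along line segments, a method due to Gomez, Gourevitch and Sahi \cite{GGS1,GGS2}. That method compares Fourier coefficients with one another, and the issue here is to carry information about $\pi_\nu$ through the deformation. For this we attach to each linear family of Fourier coefficients a subvariety of $\g$, its \emph{visible set}, which consists of the directions at $\nu$ that the family detects. At a finite place it is defined by vectors of the kind used by M{\oe}glin and Waldspurger \cite{MW1}, and at an archimedean place by symbols of differential operators. Evaluation at the identity detects all of $\WF(\pi_\nu)$, by a density argument that goes back to \cite{HoweLow,BS}. We show that nothing is lost as long as the grading stays in a polytope similar to the good grading polytopes of \cite{BG}. On its boundary a larger orbit appears, and the process can be repeated. The counterexamples come from small discrete series and small supercuspidal representations.

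We do not determine all transferable orbits for groups that are not split, and we prove the converse (iii) only over $\Q$. The range in the corollary is optimal for $G_2$ and $E_6$, by (iii). We do not prove that it is optimal for $F_4$, $E_7$ and $E_8$.

\section{Fourier coefficients and wavefront sets}\label{sec-four}

Fix a nondegenerate invariant form $\langle\cdot,\cdot\rangle$ on $\g$, defined over $F$, and use it to identify $\g^*$ with $\g$. Fix a nontrivial character $\psi$ of $F\bls\A$, and an embedding $\overline F\to\overline F_\nu$ for each place $\nu$. We write $gX$ for the adjoint action and $\fz(X)$ for the centralizer of $X$ in $\g$. Recall that $[\g,X]=\fz(X)^\perp$. Unipotent subgroups lift uniquely to $G_\A$ \cite[Appendix I]{MW2}. The preimage of $\bfG(F_\nu)$ is denoted by $G_\nu$.

Given $\pi$, let $\Pi$ be the span of the right translates of its automorphic forms, or its space of smooth vectors in the $L^2$ case. This is a space of smooth functions, stable under the right translations $\sfR(g)$. At a finite place it is a sum of copies of $\pi_\nu$. At an archimedean place it has the same annihilator as $\pi_\nu$.

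A \emph{grading element} is a semisimple $S\in[\g,\g](F)$ such that $\ad S$ has rational eigenvalues. We write $\g^S_r$ for its eigenspaces, $\g^S_{\geq r}$ and so on for their sums, $\bfG_0^S$ for its centralizer, and $\bfN_S:=\exp\g^S_{\geq2}$. For $\varphi\in\g^S_{-2}(F)$ set $\psi_\varphi(\exp X):=\psi(\langle\varphi,X\rangle)$ and
\[
\ell_{S,\varphi}(f):=\int_{\bfN_S(F)\bls\bfN_S(\A)}f(n)\overline{\psi_\varphi(n)}\,dn\qquad(f\in\Pi).
\]
A change of variables gives
\begin{equation}\label{eq-conj}
\ell_{S,\gamma\varphi}(\sfR(\gamma)f)=\ell_{S,\varphi}(f)\quad\text{for }\gamma\in\bfG_0^S(F).
\end{equation}
We call $h$ \emph{neutral} for $\varphi$ if $h$ and $\varphi$ are the middle and the lowering element of an $\mathfrak{sl}_2$-triple, or if $h=\varphi=0$. Then $\fz(\varphi)\subseteq\g^h_{\leq0}$. We define $\WF(\pi)$ as the Zariski closure of the union of the geometric orbits of all $\varphi$ such that $\ell_{h,\varphi}\neq0$ for a neutral $h$.

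The next two lemmas describe a small change of grading. Let $T$ and $Y$ be commuting grading elements, let $\eps>0$ be small and rational, and set
\begin{equation}\label{eq-wall}
T':=T+\eps Y,\qquad \fe:=\g^T_{-2}\cap\g^Y_{>0},\qquad \fn:=\g^T_0\cap\g^Y_{>0}.
\end{equation}
Then $\g^{T'}_{>-2}=\fe\oplus\g^T_{>-2}$. The group $\bfN_{T'}$ is normal in $\bfN_T$, and the quotient is the vector group $\g^T_2\cap\g^Y_{<0}$, which is dual to $\fe$. Let $\Sigma$ be an $F$-subspace of $\g^T_{-2}\cap\fz(Y)$.

\begin{lem}\label{lem-exp}
For $\varphi\in\Sigma(F)$ and $f\in\Pi$ we have $\ell_{T',\varphi}(f)=\sum_{\eta\in\fe(F)}\ell_{T,\varphi+\eta}(f)$. If some term is nonzero and $\nu$ is any place, then $\ell_{T',\varphi}(\sfR(n)f)\neq0$ for some $n\in\bfN_T(\A)$ with trivial $\nu$-component.
\end{lem}
\begin{proof}
The function $n\mapsto\ell_{T',\varphi}(\sfR(n)f)\overline{\psi_\varphi(n)}$ is a smooth function on $\bfN_T(F)\bfN_{T'}(\A)\bls\bfN_T(\A)$, which is a power of $F\bls\A$. Its Fourier coefficients are the $\ell_{T,\varphi+\eta}(f)$. The adeles with trivial $\nu$-component are dense in $F\bls\A$.
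\end{proof}

\begin{lem}\label{lem-norm}
Let $E\subseteq\fe$ be an $\ad Y$-stable $F$-subspace such that $[\fn,\varphi]+E=\fe$ for some $\varphi\in\Sigma$. There are a nonzero homogeneous polynomial $P$ on $\Sigma$ and an $F$-morphism
\[
u:\{\varphi+\eta\,:\,\varphi\in\Sigma,\ P(\varphi)\neq0,\ \eta\in\fe\}\to\exp\fn,
\]
invariant under scalars, such that $u(\varphi+\eta)$ carries $\varphi+\eta$ into $\varphi+E$, and $u(\varphi+\eta)=1$ when $\eta\in E$.
\end{lem}
\begin{proof}
The hypothesis is open, so it holds for some rational $\varphi$. Choose an $\ad Y$-stable $F$-subspace $\fn'\subseteq\fn$ such that the map $\fn'\to\fe/E$, $X\mapsto[X,\varphi]$, is bijective for this $\varphi$. Let $P(\varphi)$ be the determinant of this map. We correct the components of $\eta$ in increasing order of their $\ad Y$-eigenvalue $j$. The $j$-component is congruent modulo $E$ to $[X,\varphi]$ for a unique $X\in\fn'\cap\g^Y_j$, and $X$ is a regular function of $(\varphi,\eta)$, homogeneous of degree zero. Applying $\exp(-X)$ moves the $j$-component into $E$ and does not change the lower components.
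\end{proof}

The following lemma is a variant of \cite[Theorem C]{GGS1}.

\begin{lem}\label{lem-glob}
If $\ell_{S,\varphi}\neq0$, then $\varphi\in\WF(\pi)$.
\end{lem}
\begin{proof}
Take a counterexample with $\dim\bfG\varphi$ maximal. By the graded Jacobson--Morozov theorem there is a neutral element $h$ for $\varphi$ that commutes with $S$. Move along the segment from $S$ to $h$. The group $\bfN$ changes at finitely many rational points $T$. By Lemma \ref{lem-exp}, nonvanishing of the $\varphi$-coefficient persists when we leave such a point.

When we arrive at $T$, use \eqref{eq-wall} with $Y=S-h$. Lemma \ref{lem-exp} gives $\eta\in\fe(F)$ with $\ell_{T,\varphi+\eta}\neq0$. By Lemma \ref{lem-norm} for $\Sigma=F\varphi$ and \eqref{eq-conj}, we may assume that $\eta$ lies in an $\ad Y$-stable complement $E$ of $[\fn,\varphi]$ in $\fe$. The one-parameter group defined by $Y$ contracts $\varphi+\eta$ to $\varphi$ inside $\varphi+E$. Hence $\varphi+\eta$ is also a counterexample, and by maximality it lies in $\bfG\varphi$. But $[\g,\varphi]\cap E=0$, so $\varphi$ is an isolated point of $\bfG\varphi\cap(\varphi+E)$. Thus $\eta=0$. We conclude that $\ell_{h,\varphi}\neq0$, a contradiction.
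\end{proof}

We turn to local wavefront sets. Let $\nu$ be archimedean, and let $\cU$ be the enveloping algebra of $\g\otimes_F\C$, formed with the chosen embedding. Then $\WF(\pi_\nu)$ is the zero set of the associated graded ideal of $\mathrm{Ann}_\cU(\pi_\nu)$. There is a constant $c\neq0$ such that
\begin{equation}\label{eq-c}
\ell_{S,\varphi}(Xf)=c\langle\varphi,X\rangle\,\ell_{S,\varphi}(f)\quad\text{for }X\in\g^S_{\geq2}\otimes_F\C.
\end{equation}
We normalize symbols so that $X$ has symbol $\xi\mapsto c\langle\xi,X\rangle$.

Let $\nu$ be finite. Near $1$, the character of $\pi_\nu$ is a linear combination $\sum c_\omega\widehat\mu_\omega$ of Fourier transforms of invariant measures on nilpotent $\bfG(F_\nu)$-orbits $\omega$ (Harish-Chandra; see \cite{LiW} for covers). We call $\omega$ \emph{leading} if it is maximal, for closure in the $\nu$-adic topology, among the orbits with $c_\omega\neq0$. Then $\WF(\pi_\nu)$ is the Zariski closure of the union of the leading orbits.

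\begin{lem}\label{lem-loc}
Let $\varphi\in\g(F_\nu)$ have neutral element $h$. If the smooth vectors of $\pi_\nu$ carry a nonzero continuous $(\bfN_h(F_\nu),\psi_\varphi)$-equivariant functional, then $\varphi\in\WF(\pi_\nu)$. In particular $\WF(\pi)\subseteq\WF(\pi_\nu)$.
\end{lem}
\begin{proof}
For finite $\nu$ this is part of the theorem of \cite{MW1}, extended to residual characteristic two and to covers in \cite{Var,Pat}. For archimedean $\nu$ it is due to Matumoto \cite{Mat}, and we recall a proof that applies equally to a functional $\ell$ on $\Pi$. If $\varphi\notin\WF(\pi_\nu)$, the annihilator contains an $\ad h$-eigenvector $D$ of some degree $k$ whose symbol $\sigma$ is nonzero at $\varphi$. Its eigenvalue must be $2k$. Write $D$ in a PBW basis ordered by decreasing eigenvalue. Each monomial either begins with an element of $\g^h_{>2}$ or is a product of $k$ elements of $\g_2^h$. So \eqref{eq-c} gives $0=\ell\circ D=\sigma(\varphi)\ell$, a contradiction.
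\end{proof}

\section{The visible set}\label{sec-vis}

Fix $\pi$ and $\nu$. In this section and the next, varieties are identified with their $\overline F_\nu$-points. A \emph{pair} $(S,\Sigma)$ consists of a grading element $S$ and an $F$-subspace $\Sigma\subseteq\g^S_{-2}$. For $\xi\in\Sigma\oplus\g^S_{>-2}$, let $\xi_\Sigma$ be its component in $\Sigma$. We define a Zariski closed set
\[
\cV(S,\Sigma)\subseteq\Sigma\oplus\g^S_{>-2},
\]
which depends on $S$ only through $\g^S_{\geq2}$.

Suppose that $\nu$ is archimedean. Filter $\C[\Sigma]\otimes\cU$ by total degree. An element $D$ of degree at most $k$ has a symbol $\sigma_k(D)$, a homogeneous polynomial on $\Sigma\oplus\g^S_{>-2}$. It is obtained from the degree $k$ part of $D$ by evaluating the first factor at $\xi_\Sigma$ and the symbol of the second at $\xi$. Set
\[
J(S,\Sigma):=\{D\,:\,\ell_{S,\varphi}(D(\varphi)f)=0\text{ for all }\varphi\in\Sigma(F),\ f\in\Pi\}.
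\]
We let $\cV(S,\Sigma)$ be the set of common zeros of the symbols of the elements of $J(S,\Sigma)$.

Suppose that $\nu$ is finite, and let $e$ be the degree of the covering. For small $X\in\g(F_\nu)$, define $\exp X\in G_\nu$ as the $e$-th power of any lift of $\exp(X/e)$. This map is equivariant for conjugation by $G_\A$. Let $t_n\in F_\nu^\times$ with $|t_n|\to\infty$. A sequence of nonzero $f_n\in\Pi$ is \emph{localized at $\xi\in\g(F_\nu)$} (on the scale $t_n$) if, for every compact $C\subseteq\g(F_\nu)$ and all large $n$,
\[
\sfR(\exp(X/t_n))f_n=\psi_\nu(\langle\xi,X\rangle)f_n\quad\text{for all }X\in C.
\]
We will use the following immediate consequence of the definition.
\begin{enumerate}
\item[$(*)$] If $g_n\in G_\A$ and the $\nu$-components of their images in $\bfG(\A)$ converge to $g$, then $\sfR(g_n)f_n$ is localized at $g\xi$.
\end{enumerate}
Call $\xi$ \emph{visible} if there are a sequence $f_n$ localized at $\xi$ and $\varphi_n\in\Sigma(F)$ with $\ell_{S,\varphi_n}(f_n)\neq0$. In that case $\psi_\nu(\langle\varphi_n/t_n-\xi,X\rangle)=1$ for $X\in C\cap\g^S_{\geq2}$ and large $n$. Since $C$ is arbitrary,
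\begin{equation}\label{eq-lim}
\xi\in\Sigma\oplus\g^S_{>-2}\quad\text{and}\quad\varphi_n/t_n\to\xi_\Sigma.
\end{equation}
We let $\cV(S,\Sigma)$ be the Zariski closure of the set of visible points.

\begin{lem}\label{lem-vec}
Let $\nu$ be finite. If $\xi$ lies in a leading orbit $\omega$, then some sequence is localized at $\xi$.
\end{lem}
\begin{proof}
We follow \cite{MW1}. Let $\Lambda\subseteq\g(F_\nu)$ be a lattice with dual lattice $\Lambda^\perp$, let $\varpi$ be a uniformizer, and set $t_n:=\varpi^{-4n}$. For large $n$, the set $K_n:=\exp(\varpi^{3n}\Lambda)$ is a group and $\chi_n(\exp X):=\psi_\nu(t_n\langle\xi,X\rangle)$ is a character of it. By the character expansion, the multiplicity of $\chi_n$ in $\pi_\nu$ is a positive multiple of
\[
\sum_{\omega'}c_{\omega'}\,\mu_{\omega'}\big(t_n(\xi+\varpi^n\Lambda^\perp)\big).
\]
Nilpotent orbits are stable under multiplication by squares. So for large $n$ only $\omega'=\omega$ contributes, and its contribution is nonzero. Take $f_n$ to be a $\chi_n$-eigenvector.
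\end{proof}

\begin{prp}\label{prp-vis}
For every place $\nu$ the following statements hold.
\begin{enumerate}
\item[(a)] If $\xi\in\cV(S,\Sigma)$, then $\xi_\Sigma\in\WF(\pi)$.
\item[(b)] In the setting of \eqref{eq-wall}, $\cV(T',\Sigma)=\cV(T,\Sigma\oplus\fe)$.
\item[(c)] Let $(S,\Sigma)$ and $(S,\Sigma')$ be pairs, and let $P$ be a homogeneous polynomial on $\Sigma$. Let $g:\{P\neq0\}\to\bfG_0^S$ be an $F$-morphism, invariant under scalars, with $g(\varphi)\varphi\in\Sigma'$. If $\xi\in\cV(S,\Sigma)$ and $P(\xi_\Sigma)\neq0$, then $g(\xi_\Sigma)\xi\in\cV(S,\Sigma')$.
\item[(d)] $\cV(S,\Sigma)$ increases with $\Sigma$, and it is stable under every connected $F$-subgroup of $\bfG_0^S$ that preserves $\Sigma$.
\item[(e)] $\WF(\pi_\nu)\subseteq\cV(0,0)$.
\end{enumerate}
\end{prp}
\begin{proof}
Part (d) follows from (c) with constant $g$, because rational points are Zariski dense in a connected linear group. For the other parts we consider two cases.

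\textbf{Case 1:} $\nu$ is finite. It suffices to check (a)--(c) on visible points. Part (a) follows from \eqref{eq-lim} and Lemma \ref{lem-glob}, since $\WF(\pi)$ is a closed cone. The two inclusions in (b) follow from the two assertions of Lemma \ref{lem-exp}, together with $(*)$. For (c), set $\gamma_n:=g(\varphi_n)\in\bfG_0^S(F)$. By \eqref{eq-lim}, $\gamma_n=g(\varphi_n/t_n)$ converges to $g(\xi_\Sigma)$. Now apply \eqref{eq-conj} and $(*)$ to $\sfR(\gamma_n)f_n$.

For (e), let $f_n$ be localized at a point $\xi$ of a leading orbit, and choose $g_n$ with $f_n(g_n)\neq0$. The closure of $\bfG(F)$ in $\bfG(F_\nu)$ has finite index \cite[Theorem 7.7]{PR}. After multiplying $g_n$ on the left by elements of $\bfG(F)$ and passing to a subsequence, we may therefore assume that the $\nu$-components converge to some $g$. Since $\ell_{0,0}$ is evaluation at $1$, the point $g\xi$ is visible by $(*)$. Thus $\cV(0,0)$ meets every leading orbit, and it is $\bfG$-stable by (d).

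\textbf{Case 2:} $\nu$ is archimedean. By Lemma \ref{lem-glob}, every homogeneous polynomial on $\Sigma$ that vanishes on $\Sigma\cap\WF(\pi)$ belongs to $J(S,\Sigma)$. This proves (a).

The second assertion of Lemma \ref{lem-exp} gives $J(T',\Sigma)\subseteq J(T,\Sigma\oplus\fe)$, because elements with trivial $\nu$-component commute with $\cU$. Conversely, let $D\in J(T,\Sigma\oplus\fe)$. Use the functions $\eta\mapsto c\langle\eta,X\rangle$ as coordinates on $\fe$, where $X$ runs over a basis of $\g^T_2\cap\g^Y_{<0}$. In each monomial of $D$, replace these coordinates by left multiplication by the corresponding elements $X$. We obtain $D'\in\C[\Sigma]\otimes\cU$ with the same symbol as $D$. By \eqref{eq-c},
\[
\ell_{T,\varphi+\eta}(D'(\varphi)f)=\ell_{T,\varphi+\eta}(D(\varphi+\eta)f)=0.
\]
Summing over $\eta$ shows that $D'\in J(T',\Sigma)$. This proves (b).

For (c), let $D'\in J(S,\Sigma')$. For large $k$,
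\[
D(\varphi):=P(\varphi)^k\Ad(g(\varphi))^{-1}D'(g(\varphi)\varphi)
\]
is polynomial in $\varphi$ and vanishes where $P$ does. It lies in $J(S,\Sigma)$ by \eqref{eq-conj}. Since $g$ is homogeneous of degree zero, the symbol of $D$ at $\xi$ is $P(\xi_\Sigma)^k$ times the symbol of $D'$ at $g(\xi_\Sigma)\xi$.

Finally, $J(0,0)$ is stable under $\Ad\bfG(F)$ by \eqref{eq-conj}, hence under $\Ad\bfG(\C)$. For $D\in J(0,0)$ and $g\in G_\A$ we obtain $(Df)(g)=((\Ad(g)D)\sfR(g)f)(1)=0$. So $J(0,0)$ is the annihilator of $\Pi$, which proves (e).
\end{proof}

\section{Admissible pairs}\label{sec-adm}

A property holds for \emph{generic} $\varphi\in\Sigma$ if it holds on a nonempty Zariski open subset. Recall that $\bfG_0^S$ has finitely many orbits on $\g^S_{-2}$ \cite{Vin}. An element $\varphi$ lies in the open orbit if and only if $[\g_0^S,\varphi]=\g^S_{-2}$, that is, if and only if $\fz(\varphi)\cap\g^S_2=0$.

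\begin{dfn}
A pair $(S,\Sigma)$ is \emph{saturated at $\varphi\in\Sigma$}, for given $\pi$ and $\nu$, if
\[
\WF(\pi_\nu)\cap(\varphi+\g^S_{>-2})\subseteq\cV(S,\Sigma).
\]
It is \emph{admissible} if $\fz(\varphi)\subseteq\g^S_{<2}$ for generic $\varphi\in\Sigma$, and if for all $G_\A$, $\pi$ and $\nu$ it is saturated at generic $\varphi\in\Sigma$.
\end{dfn}

The pair $(0,0)$ is admissible by Proposition \ref{prp-vis}(e). The rest of this section constructs new admissible pairs from old ones.

\begin{lem}\label{lem-cross}
In the setting of Lemma \ref{lem-norm}, let $P(\varphi)\neq0$. Then $(T',\Sigma)$ is saturated at $\varphi$ if and only if $(T,\Sigma\oplus E)$ is saturated at every point of $\varphi+E$.
\end{lem}
\begin{proof}
By Proposition \ref{prp-vis}(b), the first condition says that
\[
\WF(\pi_\nu)\cap(\varphi+\fe+\g^T_{>-2})\subseteq\cV(T,\Sigma\oplus\fe).
\]
It implies the second by Proposition \ref{prp-vis}(c) with $g=u$, since $u=1$ on $\varphi+E$. Conversely, every point of the left hand side is conjugate under $\exp\fn$ to a point of $\WF(\pi_\nu)\cap(\varphi+E+\g^T_{>-2})$. So the second condition implies the first by Proposition \ref{prp-vis}(d).
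\end{proof}

\begin{prp}\label{prp-raise}
Let $(S,\Sigma)$ be admissible. Let $S'$ be a grading element that commutes with $S$ and satisfies $\Sigma\subseteq\g^{S'}_{-2}$, and assume that
\[
\fz(\varphi)\subseteq\g^{S'}_{\leq2}\quad\text{for generic }\varphi\in\Sigma.
\]
Let $E$ be an $\ad S$-stable $F$-subspace of $\fe:=\g^{S'}_{-2}\cap\g^S_{>-2}$ such that $E^\perp\cap\fz(\varphi)\cap\g_2^{S'}=0$ for generic $\varphi$; one can always take $E=\fe$. Then $(S',\Sigma\oplus E)$ is admissible. Moreover, every nilpotent orbit that meets $\varphi+E$ for generic $\varphi\in\Sigma$ is transferable.
\end{prp}
\begin{proof}
The choice $E=\fe$ is allowed because $\fe^\perp\cap\g_2^{S'}\subseteq\g^S_{\geq2}$.

Let $\varphi\in\Sigma$ be generic, and set $S_t:=(1-t)S+tS'$. The space $\fz(\varphi)$ is a sum of joint eigenspaces of $S$ and $S'$, so $\fz(\varphi)\subseteq\g^{S_t}_{<2}$ for $0\leq t<1$. For $T=S_t$ with $t<1$ rational, this gives $[\g_0^T,\varphi]=\g^T_{-2}$. Hence Lemma \ref{lem-cross} applies at $T$ with $E=0$, for both $Y=S'-S$ and $Y=S-S'$. Only finitely many $t$ are points where $\g_{\geq2}^{S_t}$ changes. It follows that $(S_t,\Sigma)$ is saturated at generic $\varphi$ for all rational $t<1$.

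The hypothesis on $E$ says that
\begin{equation}\label{eq-span}
[\g_0^{S'},\varphi]+E=\g^{S'}_{-2}.
\end{equation}
So Lemma \ref{lem-cross} applies with $T=S'$ and $Y=S-S'$. It shows that, for generic $\varphi$, the pair $(S',\Sigma\oplus E)$ is saturated at every point of $\varphi+E$. If $\cO\subseteq\WF(\pi_\nu)$ and $\xi\in\cO\cap(\varphi+E)$, then $\xi\in\cV(S',\Sigma\oplus E)$, and $\xi\in\WF(\pi)$ by Proposition \ref{prp-vis}(a). With Lemma \ref{lem-loc}, this proves that $\cO$ is transferable.

It remains to check the centralizer of a generic $\varphi'\in\Sigma\oplus E$. The map $\ad\varphi'$ is injective on $\g^{S'}_{>2}$, since this is an open condition that holds for $\varphi$. By \eqref{eq-span}, the set $\bfG_0^{S'}(\Sigma\oplus E)$ is dense in $\g^{S'}_{-2}$. So $\varphi'$ lies in the open orbit, and $\ad\varphi'$ is injective on $\g_2^{S'}$ too.
\end{proof}

\begin{ex}\label{ex-first}
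Take $(S,\Sigma)=(0,0)$. If the largest eigenvalue of $\ad S'$ is $2$, then every orbit that meets $\g^{S'}_{-2}$ is transferable. For any $\bfG$, this covers the orbits that meet an abelian unipotent radical of a parabolic $F$-subgroup.
\end{ex}

\begin{prp}\label{prp-restr}
Let $(S,\Sigma)$ be admissible with $\Sigma\neq0$, let $\Omega$ be the open orbit in $\g^S_{-2}$, and let $Z$ be a grading element that commutes with $S$. Suppose that for every field $K\supseteq F$, each point of $\Omega(K)$ commutes with a $\bfG_0^S(K)$-conjugate of $Z$. Then $(S,\Sigma')$ is admissible, where $\Sigma':=\g^S_{-2}\cap\fz(Z)$.
\end{prp}
\begin{proof}
A generic point of $\Sigma$ lies in $\Omega$. Hence $\fz(\varphi)\subseteq\g^S_{<2}$ for all $\varphi\in\Omega$, and by Proposition \ref{prp-vis}(d) the pair $(S,\g^S_{-2})$ is saturated at all points of $\Omega$. Apply the hypothesis to the generic point of an affine hyperplane of $\g^S_{-2}$ not containing $0$, and extend by homogeneity. This gives a map $g$ as in Proposition \ref{prp-vis}(c), with $g(\varphi)\varphi\in\Sigma'$. Therefore $(S,\Sigma')$ is saturated at some point $\varphi'\in\Omega\cap\Sigma'$. We have $[\g_0^S\cap\fz(Z),\varphi']=\Sigma'$, so the orbit of $\varphi'$ under the centralizer of $Z$ in $\bfG_0^S$ is open in $\Sigma'$. Now apply Proposition \ref{prp-vis}(d).
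\end{proof}

Fix a maximal $F$-torus. Let $\Gamma$ be a linearly independent set of roots, each defined over $F$, such that no difference of two of them is a root. Set $\Sigma_\Gamma:=\bigoplus_{\gamma\in\Gamma}\g_{-\gamma}$. Let $h_\Gamma$ be the element in the span of the coroots of $\Gamma$ on which every $\gamma\in\Gamma$ equals $2$. The elements of $\Sigma_\Gamma$ with all components nonzero are conjugate under the torus and have neutral element $h_\Gamma$. Denote their orbit by $\cO_\Gamma$. We call $\Gamma$ admissible if $(h_\Gamma,\Sigma_\Gamma)$ is.

\begin{cor}\label{cor-rules}
Let $\Gamma$ be admissible and let $\varphi\in\Sigma_\Gamma$ be generic. Let $Z$ be a grading element in the Lie algebra of the torus on which $\Gamma$ vanishes. Suppose that $S':=h_\Gamma+Z$ has eigenvalues $\leq2$ on $\fz(\varphi)$, and set $\fe:=\g^{S'}_{-2}\cap\g^Z_{<0}$.
\begin{enumerate}
\item[(i)] Every orbit that meets $\varphi+\fe$ is transferable.
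\item[(ii)] If $\fz(\varphi)\cap\g_2^{S'}$ is the root space of a root $\gamma$ defined over $F$, then $\Gamma\cup\{\gamma\}$ is admissible and $\cO_{\Gamma\cup\{\gamma\}}$ is transferable.
\end{enumerate}
\end{cor}
\begin{proof}
For (i), take $E=\fe$ in Proposition \ref{prp-raise}. In (ii), $\gamma(Z)>0$ and $[\g_\gamma,\varphi]=0$, so $\Gamma\cup\{\gamma\}$ is a set of the required kind. Apply the proposition with $E=\g_{-\gamma}$, and then again with $S'=h_{\Gamma\cup\{\gamma\}}$ and $E=0$.
\end{proof}

\begin{cor}\label{cor-long}
Let $\Gamma$ be admissible, and let $\gamma$ be a long root, defined over $F$ and orthogonal to $\Gamma$. Then $\Gamma\cup\{\gamma\}$ is admissible and $\cO_{\Gamma\cup\{\gamma\}}$ is transferable.
\end{cor}
\begin{proof}
Since $\gamma$ is long, $\g_\gamma$ commutes with $\Sigma_\Gamma$, and every root other than $\gamma$ is at most $1$ on $\gamma^\vee$. Apply Corollary \ref{cor-rules}(ii) with $Z=\gamma^\vee$.
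\end{proof}

\section{Transferable orbits of split groups}\label{sec-split}

Starting from $\Gamma=\varnothing$, Corollary \ref{cor-long} shows that every set of mutually orthogonal long roots defined over $F$ is admissible and that its orbit is transferable. For split groups we need one more computation.

\begin{lem}\label{lem-so}
Let $\varphi\in\mathfrak{so}(V)$ be nilpotent with neutral element $h$. Suppose that $V=(A\oplus B)\perp V'$, where $A$ and $B$ are isotropic Jordan blocks of size $3$, stable under $h$. Let $Z$ act on $A,B,V'$ by $2,-2,0$, and set $S':=h+Z$. Then $S'$ has eigenvalues $\leq2$ on $\fz(\varphi)$. The set $\varphi+(\g^{S'}_{-2}\cap\g^Z_{<0})$ contains an element in which the blocks $(3,3)$ are replaced by $(5,1)$. If $V'$ has a block of size $3$, it also contains elements in which $(3,3,3)$ is replaced by $(4,4,1)$ and by $(5,2,2)$.
\end{lem}
\begin{proof}
The eigenvalues of $\ad Z$ are at most $2$, except on $\bigwedge^2A$, where the eigenvalue is $4$. This is a $3$-dimensional irreducible $\mathfrak{sl}_2$-module, so $h=-2$ on its intersection with $\fz(\varphi)$. This proves the first claim.

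Let $C\subseteq V'$ be a nondegenerate block of size $3$, if there is one. Choose Jordan bases $a_4,a_2,a_0$ of $A$, $b_0,b_{-2},b_{-4}$ of $B$ and $c_2,c_0,c_{-2}$ of $C$, indexed by the eigenvalues of $S'$, with $(a_0,b_0)=(c_0,c_0)=1$. The set in question contains the skew-adjoint maps $\varphi'$ determined by
\[
a_4\mapsto v:=a_2+xc_2,\qquad a_2\mapsto a_0+yb_0,\qquad c_2\mapsto c_0+zb_0.
\]
Let $q$ be the form $(\varphi'\cdot,\varphi'\cdot)$ on the span of $a_2$ and $c_2$. For $(x,y,z)=(0,1,0)$ only $A\oplus B$ is affected, and $q(v,v)\neq0$, so we obtain $(5,1)$. For $(0,0,1)$ we have $q(v,v)=0\neq q(v,c_2)$, which gives $(4,4,1)$. For $(1,0,0)$ we have $q(v,v)\neq0$, while $q$ is degenerate and $\varphi'$ is injective on that span. This gives $(5,2,2)$.
\end{proof}

\begin{prp}\label{prp-split}
If the derived group of $\bfG$ is split and almost simple, then every orbit in $\cT_\bfG$ is transferable.
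\end{prp}
\begin{proof}
We use a split maximal torus of the derived group and Bourbaki's notation for roots. The highest root is $\theta$, and the fundamental coweights are $\omega_i^\vee$. For closure relations see \cite{CM,Spa}. In each case $\varphi$ is a generic element of $\Sigma_\Gamma$ and $h=h_\Gamma$.

\textbf{Type $A_n$.} Suppose that $\Gamma$ is admissible and that the Jordan blocks of $\varphi$ are spanned by standard basis vectors. Choose a block $B_+$ and another block $B_-$ of size $1$. Set $\delta(B_\pm):=\pm1$, and $\delta(B):=0$ for the other blocks. Let $Z$ be the trace-free part of the matrix that acts on each block $B$ by $\dim B+\delta(B)$. On $\fz(\varphi)\cap\mathrm{Hom}(B',B)$ we have $h\leq-|\dim B-\dim B'|$, and so $h+Z\leq\delta(B)-\delta(B')\leq2$. The value $2$ occurs only on the root space that maps $B_-$ to $\ker\varphi\cap B_+$. By Corollary \ref{cor-rules}(ii), we can therefore lengthen $B_+$ by absorbing $B_-$. Every partition is reached in this way from $(1^{n+1})$.

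\textbf{Types $C_n$, $F_4$, $E_7$, $E_8$.} In type $C_n$, a set of $k$ long roots $2\epsilon_i$ gives $(2^k,1^{2n-2k})$. By Dynkin's tables \cite{Dyn}, nonempty sets of orthogonal long roots give the following orbits.
\begin{align*}
F_4:\ &A_1,\ \widetilde A_1,\ A_1+\widetilde A_1,\ A_2.\\
E_7:\ &A_1,\ 2A_1,\ (3A_1)',\ (3A_1)'',\ A_2,\ 4A_1,\ A_2+A_1,\ A_2+2A_1,\ A_2+3A_1.\\
E_8:\ &A_1,\ 2A_1,\ 3A_1,\ A_2,\ 4A_1,\ A_2+A_1,\ A_2+2A_1,\ A_2+3A_1,\ 2A_2.
\end{align*}
(Four orthogonal roots in a subsystem $D_4$ give the orbit $A_2$.) These are exactly the nonzero members of $\cT_\bfG$.

\textbf{Type $G_2$.} The orbit $A_1$ comes from $\Gamma=\{\theta\}$. Let $Z$ be the coroot of the short simple root. Its eigenvalues are at most $2$ on $\g^h_0$, at most $3$ on $\g^h_{-1}$, and zero on $\g^h_{-2}$. So Corollary \ref{cor-rules}(i) applies. Here $\g^{S'}_{-2}$ is the space of binary cubic forms, and $\varphi+\fe$ is the set of forms with a fixed nonzero leading coefficient. Those with a double root and a simple root lie in $\widetilde A_1$, and those with distinct roots lie in $G_2(a_1)$.

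\textbf{Types $B_n$ and $D_n$.} Let $V$ be the standard representation and $m:=\lfloor n/2\rfloor$. For $k\leq m$, one of the roots $\epsilon_{2k-1}\pm\epsilon_{2k}$ contributes the blocks $(2,2)$, and the two together contribute $(3,1)$. So all orbits $(3^i,2^{2j},1^l)$ with $i+j\leq m$ are transferable, including both very even orbits $(2^{2m})$ of $D_{2m}$. This finishes the case of even $n$.

Let $n=2m+1$. The remaining members of $\cT_\bfG$ with all parts $\leq3$ are the $(3^i,2^{2j},1^l)$ with $i+j=m+1$. Here $l=i-1$ in type $B_n$ and $l=i-2$ in type $D_n$. Take $\Gamma$ as above with $i-1$ blocks of size $3$ and $2j$ blocks of size $2$. Let $Z$ act by $\pm2$ on the last hyperbolic plane $H$ and by $0$ on $H^\perp$. The eigenvalues of $\ad Z$ are $0,\pm2$, so Corollary \ref{cor-rules}(i) applies. The trivial $\mathfrak{sl}_2$-summand of $H^\perp$ has dimension $l+1$, so it contains an anisotropic vector $w$. Adding to $\varphi$ a nonzero element of $\mathfrak{so}(H\oplus\langle w\rangle)\cap\g^Z_{-2}$ gives an element of $\varphi+\fe$ of type $(3^i,2^{2j},1^l)$, with neutral element $S'$. This finishes type $B_n$.

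In type $D_{2m+1}$, the members of $\cT_\bfG$ with a part $\geq4$ have exactly $2m$ parts. They are
\begin{equation}\label{eq-Dodd}
(5,3^{i-2},2^{2j},1^{i-1})\ \ (i\geq2),\qquad(4,4,3^{i-3},2^{2j},1^{i-1})\ \ (i\geq3),
\end{equation}
with $i+j=m+1$. Rename the element $S'$ just constructed as $h$. By Proposition \ref{prp-raise}, $(h,\Sigma_\Gamma\oplus\fe)$ is admissible. The open orbit $\Omega\subseteq\g^h_{-2}$ consists of elements of type $(3^i,2^{2j},1^{i-2})$. Let $V_k$ be the eigenspaces of $h$ on $V$. A point of $\Omega(K)$ embeds $V_2$ as a nondegenerate $i$-dimensional subspace of the split space $V_0$, which has dimension $2i-2$. This subspace meets a maximal isotropic subspace of $V_0$, so it contains a hyperbolic plane over $K$. The two isotropic lines of that plane determine blocks $A$ and $B$, and hence an element $Z$, as in Lemma \ref{lem-so}. By Witt's theorem, after interchanging $A$ and $B$ if necessary, this $Z$ is $\bfG_0^h(K)$-conjugate to a fixed grading element $Z_0$. By Proposition \ref{prp-restr}, $(h,\g^h_{-2}\cap\fz(Z_0))$ is admissible. Now Lemma \ref{lem-so} and Proposition \ref{prp-raise}, with $S'=h+Z_0$, show that the orbits \eqref{eq-Dodd} are transferable.

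\textbf{Type $E_6$.} Orthogonal roots give $A_1$, $2A_1$, $3A_1$ and $A_2$. Seven orbits remain.

Take $\Gamma=\{\alpha_2,\alpha_3\}$. The eigenvalues of $\omega_1^\vee$ are $0$ and $\pm1$, and $h=\pm1$ on its nonzero eigenspaces, which are half-spin representations of a Levi subalgebra $D_5$. Thus $h+3\omega_1^\vee\leq2$ on $\fz(\varphi)$. For $Z=3\omega_1^\vee$, the set $\varphi+\fe$ contains $\varphi+X_{-\alpha_1}+X_{-(\theta-\alpha_2)}$. The roots $\{\alpha_3,\alpha_1\}$ and $\{\alpha_2,\theta-\alpha_2\}$ are bases of two orthogonal systems $A_2$. So $2A_2$ is transferable.

Next take $Z=3\omega_1^\vee-\eps\omega_4^\vee$ with small rational $\eps>0$. The only positive roots that involve $\alpha_1$ but not $\alpha_4$ are $\alpha_1$ and $\alpha_1+\alpha_3$, and $(\alpha_1+\alpha_3)(h)=1$. Hence Corollary \ref{cor-rules}(ii) applies with $\gamma=\alpha_1$, and gives $A_2+A_1$. By Corollary \ref{cor-long} we can add $\alpha_5$, which gives $A_2+2A_1$.

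Now let $\Gamma=\{\alpha_1,\alpha_2,\alpha_3,\alpha_5\}$. Then $\varphi$ has type $(3,3,3,1)$ in the Levi subalgebra $\mathfrak{so}_{10}$ that omits $\alpha_6$, and $h=(2,0,-2,2,0)$ in standard coordinates. The eigenvalues of $h$ on the two half-spin summands of $\g$ are odd, so they are at most $-1$ on the part of $\fz(\varphi)$ in those summands. For $Z=3\omega_6^\vee$, Corollary \ref{cor-rules}(i) applies to $\varphi+X_{-\alpha_6}$, which lies in $2A_2+A_1$. Finally let $Z=(2,2,2,0,0)\in\mathfrak{so}_{10}$, which is the element of Lemma \ref{lem-so}. Its eigenvalues on the half-spin summands are at most $3$, so $h+Z\leq2$ on all of $\fz(\varphi)$. By that lemma, $\varphi+\fe$ contains elements of $\mathfrak{so}_{10}$ of types $(4,4,1,1)$, $(5,2,2,1)$ and $(5,3,1,1)$. These lie in $A_3$, $A_3+A_1$ and $D_4(a_1)$.
\end{proof}

\section{Existence of counterexamples}\label{sec-count}

In this section $F=\Q$, the group $\bfG$ is split and almost simple, and $G_\A=\bfG(\A)$. For large $p$, compact induction from $\bfG(\mathbb Z_p)$ of a generic cuspidal representation of $\bfG(\mathbb F_p)$ is an irreducible generic supercuspidal representation \cite[Section 6.1]{DR}. By Lemma \ref{lem-loc}, its wavefront set is the whole nilpotent cone.

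\begin{lem}\label{lem-cusp}
Suppose that $\bfG$ is not of type $A_n$ or $D_{2m+1}$. There is a cuspidal representation $\pi$ such that $\pi_p$ is generic and supercuspidal for some prime $p$, while $\WF(\pi_\nu)\subseteq\overline{\cO_\bfG}$ for some place $\nu$. Except in type $E_6$, we can take $\nu=\infty$.
\end{lem}
\begin{proof}
\textbf{Step 1.} We find a small local representation $\tau$. In type $E_6$, let $\nu$ be a large prime and let $\tau$ be compactly induced from a cuspidal unipotent representation of $\bfG(\mathbb F_\nu)$. The Kawanaka wavefront set of the latter is $D_4(a_1)$, and by \cite{CMO} so is the geometric wavefront set of $\tau$.

In the other types, $\cO_\bfG$ is even and equals $\cO_\Gamma$ for a set $\Gamma$ of $\operatorname{rank}\bfG$ strongly orthogonal roots. This can be read off from the proof of Proposition \ref{prp-split}; it is the orbit of Kostant's cascade \cite{Pan}. Set $h:=h_\Gamma$. The involution of $\g_\C$ that acts on $\g^h_{2k}$ by $(-1)^k$ is $-1$ on the Cartan subalgebra spanned by the $X_\gamma+X_{-\gamma}$, $\gamma\in\Gamma$. It is therefore a Cartan involution for the split real form. It preserves the parabolic subalgebra $\mathfrak q:=\g^h_{\geq0}$ and is trivial on its Levi factor. For sufficiently dominant $\lambda$, the module $\tau:=A_{\mathfrak q}(\lambda)$ is thus an integrable discrete series representation of $\bfG(\R)$; see \cite{KV} for the construction. It is obtained by a derived Zuckerman functor from a scalar generalized Verma module for $\mathfrak q$, and so is killed by the annihilator of that module. The associated variety of this annihilator is the closure of the Richardson orbit of $\mathfrak q$ \cite{BB}. That orbit is $\cO_\bfG$, because $\cO_\bfG$ is even.

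\textbf{Step 2.} We globalize by the standard Poincar\'e series argument (compare \cite[Appendice 1]{Hen}). Let $\sigma$ be a generic supercuspidal representation at a prime $p\neq\nu$. Let $f=\prod f_\mu$ with $f(1)=1$, where $f_\nu$ and $f_p$ are diagonal matrix coefficients of $K$-finite vectors of $\tau$ and $\sigma$, and the remaining product is smooth and compactly supported. The series $\sum_{\gamma\in\bfG(\Q)}f(\gamma g)$ converges absolutely to a bounded function, which is cuspidal because $f_p$ is. Its value at $1$ tends to $1$ as we shrink the support of $f$ at a third prime. Any irreducible summand $\pi$ of the representation that it generates has $\pi_\nu\cong\tau$ and $\pi_p\cong\sigma$.
\end{proof}

\begin{lem}\label{lem-Dodd}
Let $\bfG=\mathrm{SO}_{4m+2}$ with $m\geq2$. There are automorphic representations $\pi,\pi'$ and primes $p,p'$ such that
\begin{enumerate}
\item[(i)] $\WF(\pi_\infty)\subseteq\overline{(5,3^{m-1},1^m)}$ and $\pi_p$ is generic;
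\item[(ii)] $\WF(\pi'_\infty)\subseteq\overline{(3^m,1^{m+2})}$ and $\WF(\pi'_{p'})\supseteq(2m+1,1^{2m+1})$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) Let $\sigma$ be the representation of $\mathrm{SO}_{4m}(\A)$ given by Lemma \ref{lem-cusp}. Induce $|\cdot|^{it}\otimes\sigma$, with $t\neq0$ real, from the parabolic subgroup with Levi factor $\mathrm{GL}_1\times\mathrm{SO}_{4m}$. Eisenstein series embed the induced representation in the space of automorphic forms. Indeed, they are holomorphic on the unitary axis, and the two terms of the constant term have different exponents. The local induced representations are unitary, and the one at $p$ is generic. Let $\pi$ be an irreducible summand with $\pi_p$ generic. Then $\WF(\pi_\infty)$ lies in the closure of the orbit induced from $(3^m,1^m)$ \cite{BV}, which is $(5,3^{m-1},1^m)$.

(ii) Let $\sigma$ be the representation of $\mathrm{Sp}_{2m}(\A)$ given by Lemma \ref{lem-cusp}, generic and supercuspidal at $p'$. Consider its global theta lift to $\mathrm O(r,r)$, where $r=2m+1$. This is in the stable range, so the lift is nonzero \cite{Ral}. By \cite{Ral}, its constant term along the stabilizer of an isotropic $j$-plane transforms under $\mathrm{GL}_j$ by $|\det|^m$, and vanishes for $j=r$ because $\sigma$ is cuspidal. The square root of the modulus character is $|\det|^{(2r-j-1)/2}$, and $m<(2r-j-1)/2$ for $j<r$. By Langlands' criterion \cite[I.4.11]{MW2}, the restriction of the lift to $\bfG(\A)$ is square integrable. Let $\pi'$ be an irreducible summand. Its local components are constituents of the restrictions of the full local lifts $\Theta(\sigma_\mu)$.

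In the stable range, the associated variety of the annihilator of $\Theta(\sigma_\infty)$ is obtained from that of $\sigma_\infty$ by adding a column to the Young diagram \cite[Corollary E]{LM}. Since $\WF(\sigma_\infty)\subseteq\overline{(2^m)}$, we obtain the first inclusion. The lift $\Theta(\sigma_{p'})$ is irreducible because $\sigma_{p'}$ is supercuspidal \cite[Chapter 3]{MVW}. By \cite[Theorem 1.1]{GZ}, the Whittaker model of $\sigma_{p'}$ gives it a generalized Whittaker model for the orbit obtained from $(2m)$ by adding a column, which is $(2m+1,1^{2m+1})$. The orthogonal group preserves this orbit and permutes the constituents of the restriction transitively. So the second inclusion follows from Lemma \ref{lem-loc}.
\end{proof}

\section{Wavefront sets and rank for global representations}

We can now prove the theorem from the introduction.

\begin{thm}\label{thm-main}
For every connected reductive $F$-group $\bfG$ and every set $\Gamma$ of mutually orthogonal long roots defined over $F$, the orbit $\cO_\Gamma$ is transferable. If the derived group is split and almost simple, then every orbit in $\cT_\bfG$ is transferable. If $F=\Q$ and $\bfG$ is split and almost simple (and equal to $\mathrm{SO}_{4m+2}$ in type $D_{2m+1}$), then for every $\cO\notin\cT_\bfG$ there are an automorphic representation $\pi$ of $\bfG(\A)$ and places $\nu,\nu'$ with $\cO\subseteq\WF(\pi_{\nu'})$ and $\cO\not\subseteq\WF(\pi_\nu)$.
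\end{thm}
\begin{proof}
The first two statements follow from Corollary \ref{cor-long} and Proposition \ref{prp-split}. If $\cO\not\subseteq\overline{\cO_\bfG}$, the third follows from Lemma \ref{lem-cusp} or Lemma \ref{lem-Dodd}(i). Otherwise the type is $D_{2m+1}$, and the partition of $\cO$ has a part $\geq4$ and more than $2m$ parts. An orthogonal partition of an even integer has an even number of parts, so there are at least $2m+2$. Hence $\cO$ lies in the closure of $(2m+1,1^{2m+1})$ but not in that of $(3^m,1^{m+2})$, and Lemma \ref{lem-Dodd}(ii) applies.
\end{proof}

\begin{proof}[Proof of the corollary in the introduction]
In type $A_n$ every orbit is transferable. In each exceptional type, the displayed orbit belongs to $\cT_\bfG$, and it lies in the closure of every orbit outside $\cT_\bfG$ \cite{Spa}. If it is absent at one place, then it is absent from $\WF(\pi)$ and from every $\WF(\pi_\nu)$. All of these sets are then unions of transferable orbits, so they coincide.
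\end{proof}

It remains to recover the theorem of \cite{BS}. Let $\bfG$ be absolutely almost simple and not of type $A_1$, with highest root defined over $F$. Let $\bfU=\bfU_r\ltimes(\cdots\ltimes\bfU_1)$ be the tower of Heisenberg groups of \cite[Section 2]{BS}, formed over $F$, and let $\fu$ be its Lie algebra. The center of $\bfU_i$ is the root group of a long root $\beta_i$ defined over $F$, and these roots are mutually orthogonal. Set $\Gamma_d:=\{\beta_1,\dots,\beta_d\}$.

The rankable representations of $\bfU(F_\nu)$ of rank $d$ are the representations $\rho_\varphi$ attached by the orbit method to the elements $\varphi\in\Sigma_{\Gamma_d}(F_\nu)$ with all components nonzero. Their coadjoint orbits have dimension $m_d:=\sum_{i\leq d}(\dim\bfU_i-1)$. The restriction to $\bfU(F_\nu)$ of an irreducible unitary representation $\pi_\nu$ is a direct integral of rankable representations of a single rank, denoted by $\mathrm{rk}(\pi_\nu)$; we allow rank $0$. For these facts see \cite[Section 4.2 and Theorem 5.3.1]{Sal} and \cite[Section 3]{BS}.

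\begin{cor}\label{cor-rank}
Let $\pi$ be an irreducible subrepresentation of $L^2(\bfG(F)\bls G_\A)$. For every place $\nu$,
\[
\mathrm{rk}(\pi_\nu)=\max\{d\leq r\,:\,\cO_{\Gamma_d}\subseteq\WF(\pi)\}.
\]
In particular, $\mathrm{rk}(\pi_\nu)$ is independent of $\nu$.
\end{cor}
\begin{proof}
Set $d:=\mathrm{rk}(\pi_\nu)$. By Theorem \ref{thm-main}, it suffices to show that $\WF(\pi_\nu)$ contains $\cO_{\Gamma_d}$ and does not contain $\cO_{\Gamma_j}$ for $j>d$.

\textbf{Step 1.} We show that $\g^h_{\geq2}\subseteq\fu$ for $h:=h_{\Gamma_d}$. The roots of the Levi factor are orthogonal to all $\beta_i$. A root $\alpha$ of $\bfU_i$ is orthogonal to $\beta_1,\dots,\beta_{i-1}$ and pairs positively with $\beta_i$. If $\alpha(h)\leq-2$, then $\alpha$ pairs negatively with three further roots of $\Gamma_d$. Comparing lengths gives $2\alpha=\beta_i-\beta_j-\beta_k-\beta_l$. This is impossible in the classical types, where the $\beta_i$ involve disjoint sets of coordinates. In the exceptional types it needs $r=4$, which leaves $E_8$ with $\Gamma_4=\{\epsilon_8\pm\epsilon_7,\epsilon_6+\epsilon_5,\epsilon_4+\epsilon_3\}$. No signed half-sum of these four roots is a root. So $\alpha(h)\geq-1$ for all roots $\alpha$ of $\bfU$, which proves the claim.

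\textbf{Step 2.} By the Gelfand--Kostyuchenko theorem \cite{Ber}, for some $\rho_\varphi$ of rank $d$ there is a continuous $\bfU(F_\nu)$-map with dense image from the smooth vectors of $\pi_\nu$ to those of $\rho_\varphi$. Realize the latter as Schwartz sections of a representation induced from a polarization $\mathbf B$. By Step 1 we can integrate against $\overline{\psi_\varphi}$ over the $F_\nu$-points of $(\bfN_h\cap\mathbf B)\bls\bfN_h$. This gives a nonzero continuous $(\bfN_h(F_\nu),\psi_\varphi)$-equivariant functional. By Lemma \ref{lem-loc}, $\cO_{\Gamma_d}\subseteq\WF(\pi_\nu)$.

\textbf{Step 3.} Let $\mathcal C$ be the set of $\xi\in\g$ for which the form $\langle\xi,[\cdot,\cdot]\rangle$ has rank at most $m_d$ on $\fu$. It is a Zariski closed cone, and it does not contain $\cO_{\Gamma_j}$ for $j>d$, because $m_j>m_d$. We show that $\WF(\pi_\nu)\subseteq\mathcal C$.

Let $\nu$ be finite, and let $\xi$ lie in a leading orbit. In the notation of Lemma \ref{lem-vec}, the restriction of $\chi_n$ to $K_n\cap\bfU(F_\nu)$ occurs in some $\rho_\varphi$ of rank $d$. By Kirillov's character formula, the coadjoint orbit of $\rho_\varphi$ meets the image of $t_n(\xi+\varpi^n\Lambda^\perp)$ in $\fu^*$. Letting $n\to\infty$ gives $\xi\in\mathcal C$.

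Let $\nu$ be archimedean. Then $\WF(\pi_\nu)$ is the Zariski closure of Howe's analytic wavefront set \cite{BV,Ros}. The image of the latter in $\fu^*$ lies in the wavefront set of the restriction of $\pi_\nu$ to $\bfU(F_\nu)$ \cite[Proposition 1.5]{HoweWF}. By \cite[Theorem 1]{BW}, this is the asymptotic cone of the union of the coadjoint orbits in the support of the restriction. Those orbits are limits of orbits of dimension $m_d$, so again $\WF(\pi_\nu)\subseteq\mathcal C$.
\end{proof}

\end{document}
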